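# Hidden supersymmetry and all tree-level correlators for AdS$_3\times$S$^3\times T^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-BPS operators of the D1-D5 system on $T^4$ belong to tensor, graviton and gravitino multiplets, and the last of these are fermionic. We give one formula for their tree-level four-point Mellin amplitudes, valid for every choice of multiplets and Kaluza-Klein levels. We prove that it is the unique solution of the holographic bootstrap conditions, starting from the protected three-point couplings and assuming no higher-dimensional symmetry. Its bosonic components also give the correlators of the $K3$ theory. The hidden six-dimensional conformal symmetry follows as a consequence, and extends to the $(2,0)$ superconformal algebra.

## Introduction

Scattering of Kaluza-Klein (KK) modes in AdS is much simpler than its Witten diagrams suggest. In AdS$_5\times$S$^5$ the tree-level four-point functions of all half-BPS operators are known from the bootstrap [1], and they combine into one ten-dimensional conformal correlator [2]. In this letter we solve the analogous problem for the D1-D5 system on $T^4$, and derive its higher-dimensional symmetry from two-dimensional data.

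The known results concern the bosonic operators, which $T^4$ shares with $K3$. Four-tensor correlators and their 6D conformal symmetry were found in [3,4], and mixed tensor-graviton correlators in [5]. Building on [6], Aprile, Behan, Pitombo and Santagata gave compact Mellin amplitudes for all scalar correlators, including four gravitons at all KK levels [7]. Most recently, Aprile, Santagata and Tyukov included the spinning operators of the $K3$ theory [8]. They proposed a lift of flat-space amplitudes in which R-symmetry spinors act as helicity spinors of a hidden little group. For four gravitons the lift leaves two constants, which they fixed with the OPE.

Two problems remain. The $T^4$ theory has eight more towers of chiral primaries, all fermionic, which these works do not treat. Also, in the formulae for all KK levels the 6D structure enters through an ansatz, which is then fixed and tested.

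Our main result, formula (10), addresses both. It covers all sixteen towers, has no free constants, and is proved at all KK levels. The mechanism is a hidden *super*symmetry that acts on left- and right-movers separately and can be verified on the three-point couplings.

## Four-point correlators

For doublets we write $[uv]=u^1v^2-u^2v^1$. Positions and R-symmetry polarizations are $\lambda_i=(x_i,1)$ and $\mu_i=(y_i,1)$, with $x_{ij}=[\lambda_i\lambda_j]$, $y_{ij}=[\mu_i\mu_j]$ and $g_{ij}=y_{ij}/x_{ij}$. Bars denote right-movers. For any set of brackets we define

$$x_s=x_{12}x_{34},\qquad x_t=x_{14}x_{23},\qquad x_u=x_{13}x_{42},$$

which sum to zero. The cross ratio is $x=-x_s/x_u$.

The single-particle chiral primaries $O_n^{\alpha\bar\alpha}$ carry a twist $n\ge1$ and two labels. Each label is either a *sign* $\epsilon=\pm$ or a Grassmann-odd flavor *doublet*, with polarization $r$. The left weight and $SU(2)$ spin are $h=(n+\epsilon)/2$, where $\epsilon=0$ for a doublet. We always order left labels before right labels, which removes a sign $(-1)^{\sum_{i<j}|\bar\alpha_i||\alpha_j|}$ from correlators. At large $N=c/6$ the protected data are [9,10]

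$$\langle O_1O_2\rangle=n\,\eta\bar\eta\;g_{12}^{2h}\bar g_{12}^{2\bar h},\qquad \langle O_1O_2O_3\rangle=\frac{k\bar k}{\sqrt N}\prod_{\rm cyclic}g_{12}^{h_1+h_2-h_3}\bar g_{12}^{\bar h_1+\bar h_2-\bar h_3},\tag{1}$$

$$\eta(\epsilon,\epsilon')=\epsilon\,\delta_{\epsilon\epsilon'},\quad \eta(r_1,r_2)=\frac{r_{12}}{n},\quad k(\epsilon_1,\epsilon_2,\epsilon_3)=\frac{1+\sum_i\epsilon_in_i}{2},\quad k(r_1,r_2,\epsilon)=r_{12}.\tag{2}$$

Both $\eta$ and $k$ are graded symmetric and vanish for an odd number of doublets. These data do not depend on the moduli [11]. See supplemental material sect. I for our conventions.

Four of the tensors are $O_p^{r\bar r}$, and the vectors are $V_p^\pm=O_p^{\pm\mp}$. The fifth tensor and the graviton scalar, normalized as in [7], are

$$s_p=\frac{O_{p+1}^{--}-O_{p-1}^{++}}{\sqrt2\,p},\qquad \sigma_p=\frac{(p-1)O_{p+1}^{--}+(p+1)O_{p-1}^{++}}{\sqrt2\,p}.\tag{3}$$

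The fermions are $O_n^{\pm\bar r}$ and $O_n^{r\pm}$. External operators have $h,\bar h>0$, since insertions of the currents and free fermions are fixed by Ward identities.

Superconformal symmetry gives [4,7]

$$\langle O_1O_2O_3O_4\rangle=\text{rational}+\frac1N\,\mathcal I\,\bar{\mathcal I}\,\mathcal H,\qquad \mathcal I=x_sy_t-x_ty_s.\tag{4}$$

At each point $\mathcal H$ has $SU(2)$ spin $j_i=h_i-\frac12$ and weight $j_i+1$. We call its total dimension $\Delta=\sum_i(j_i+\bar j_i+2)$. As in [7,8], we work modulo rational functions, which have no Mellin amplitude.

**Bootstrap conditions.** We impose the usual properties of tree-level supergravity [1,4,6], written in position space.

(i) *Functions.* $\mathcal H$ is polynomial in the $\mu_i,\bar\mu_i$, with coefficients of the form
$$R\,P+R_1\log x\bar x+R_2\log(1-x)(1-\bar x)+R_0,\qquad P=2\,{\rm Li}_2(x)-2\,{\rm Li}_2(\bar x)+\log x\bar x\,\log\tfrac{1-x}{1-\bar x}.$$
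The $R$'s are rational, with poles only at coincident points and at $x=\bar x$. The sum is regular at $x=\bar x$.

(ii) *OPE.* Expand at small $x$, and call a term *single-particle* if it has poles in both $x_{12}$ and $x_{34}$. The coefficient of $\log x$ has a pole in neither. Up to rational functions of $\bar x$, the single-particle terms come from exchanging the multiplets $O_n$ with the couplings (2). The same holds for $\bar x$, and in the other channels.

(iii) *Growth.* The pole of $R$ at $x=\bar x$ has order at most $\Delta-5$. This is the bulk-point singularity [12] of a two-derivative interaction.

**Bold-face variables.** Following [7], let $\mathbf z_{ij}^2=x_{ij}\bar x_{ij}-y_{ij}\bar y_{ij}$. Set $\mathbf z_s=\mathbf z_{12}^2\mathbf z_{34}^2$, $\mathbf z_t=\mathbf z_{14}^2\mathbf z_{23}^2$, $\mathbf z_u=\mathbf z_{13}^2\mathbf z_{24}^2$, and

$$d\boldsymbol\mu_\delta=\frac{d\mathbf s\,d\mathbf t}{(2\pi \mathrm i)^2}\,\mathbf z_s^{\mathbf s}\mathbf z_t^{\mathbf t}\mathbf z_u^{\mathbf u}\;\Gamma[-\mathbf s]^2\Gamma[-\mathbf t]^2\Gamma[-\mathbf u]^2,\qquad \mathbf s+\mathbf t+\mathbf u=-\delta.$$

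We also introduce auxiliary variables with $a+b+c=0$. With $I=s,t,u$, define

$$(\varpi_s,\varpi_t,\varpi_u)=(bc,ca,ab),\qquad q=\sum_I\varpi_I\mathbf z_I,\qquad \ell_x=b\,x_s-a\,x_t.$$

For any two sets of brackets,

$$\ell_x\ell_y=-\sum_I\varpi_I\,x_Iy_I.\tag{5}$$

We define a linear map by sending $1/q$ to the box function $\oint d\boldsymbol\mu_1$ and requiring that it commute with $\partial/\partial\mathbf z_I$. For $\delta=i+j+k+1$ this gives

$$\Big[\!\!\Big[\frac{\varpi_s^i\varpi_t^j\varpi_u^k}{q^\delta}\Big]\!\!\Big]=\frac{(-1)^{\delta-1}}{(\delta-1)!}\oint\frac{d\boldsymbol\mu_\delta}{(\mathbf s+1)_i(\mathbf t+1)_j(\mathbf u+1)_k}.\tag{6}$$

These derivatives of the box are also the building blocks of [8]. The $\varpi_I$ span the quadratic forms in $a,b,c$, so (6) applies to every $\Psi$ of degree $-2$ whose denominator is a power of $q$. The map commutes with the expansion in $y$, where $q$ reduces to $-\ell_x\ell_{\bar x}$. Differentiating the logarithmic term of the box gives

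$$[\![\Psi]\!]\Big|_{\log\mathbf z_s}=\int_0^1d\tau\,\Psi\big|_{(a,b,c)=(-1,\,1-\tau,\,\tau)},\tag{7}$$

and similarly in the other channels. These coefficients determine $[\![\Psi]\!]$ up to rational terms.

## The general correlator

Let $p_{ij}$ be the antisymmetric matrix with $p_{12}=p_{34}=\sqrt a$, $p_{14}=p_{23}=\sqrt b$ and $p_{13}=p_{42}=\sqrt c$. Attach two little-group doublets $v_i,\bar v_i$ to each point. Let $\mathbb E$ be the Gaussian average whose nonzero contractions are

$$\mathbb E[v_i^A v_j^B]=\varepsilon^{AB}G_{ij},\qquad G_{ij}=p_{ik}p_{il}\,\frac{y_{ij}x_{kl}}{\ell_x},\tag{8}$$

and their barred counterparts. Here $(ijkl)$ is an even permutation and $G_{ii}=0$.

To the label $+$ we assign $w_i=v_i$. To the label $-$ we assign the differential operator $w_i$ defined by $[t\,w_i]=-t\cdot\partial/\partial v_i$. The left labels enter through

$$K=\begin{cases}\ \ \ell_r&\text{four doublets},\\ -p_{ik}p_{il}\,w_{ij}\,r_{kl}&\text{signs at }i<j,\text{ doublets at }k<l,\\ -\ell_w&\text{four signs},\end{cases}\tag{9}$$

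with $K=0$ otherwise. The right labels define $\bar K$ in the same way.

**Theorem.** *For all labels and twists, conditions (i)–(iii) have exactly one solution modulo rational functions. It is*

$$\boxed{\ \mathcal H=-[\![\Psi]\!],\qquad \Psi=\frac{1}{\ell_x^2\,\ell_{\bar x}^2}\;\mathbb E\Big[K\bar K\prod_{i=1}^4\frac{(\mathrm i[v_i\bar v_i])^{n_i-1}}{(n_i-1)!}\Big].\ }\tag{10}$$

The proof is in the supplemental material.

**Summing over KK levels.** The sum over the $n_i$ turns the product in (10) into an exponential, so the average remains Gaussian. Its normalization is $\mathcal D^{-2}$, with

$$\mathcal D=1+\sum_{i<j}G_{ij}\bar G_{ij}+{\rm Pf}\,G\,{\rm Pf}\,\bar G.$$

By (5), ${\rm Pf}\,G=-\ell_y/\ell_x$ and $\ell_x\ell_{\bar x}\mathcal D=-q$. This is how the 6D distances appear.

The generating function is therefore $\Psi=\mathbb E'[K\bar K]/q^2$, with the $w_i$ acting on the exponential. The contractions of $vv$, $\bar v\bar v$ and $v\bar v$ in $\mathbb E'$ are $U$, its barred version $\bar U$, and $W$, where

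$$U_{ij}=\frac{G_{ij}+\bar G_{kl}{\rm Pf}\,G}{\mathcal D}=p_{ik}p_{il}\frac{\bar x_{ij}\bar y_{kl}\,\ell_y-y_{ij}x_{kl}\,\ell_{\bar x}}{q},\qquad W=-\mathrm i\,G\bar U.\tag{11}$$

Any correlator at any KK level thus requires only Wick contractions of at most eight doublets. When all labels are doublets, (5) and (6) give the known tensor correlator [3,4],

$$\mathcal H=-\oint d\boldsymbol\mu_2\Big(\frac{r_s\bar r_s}{\mathbf s+1}+\frac{r_t\bar r_t}{\mathbf t+1}+\frac{r_u\bar r_u}{\mathbf u+1}\Big).\tag{12}$$

## Fermion correlators

Consider the fermions $\psi^\pm=O^{\pm\bar r}$. The other fermions follow by exchanging left and right. On the exponential, the label $-$ acts as $w=-\mathrm i\bar v$. The contraction $S_{ij}$ of $w_i$ with $w_j$ is then $U_{ij}$, $-\mathrm iW_{ij}$ or $-\bar U_{ij}$ for $++$, $+-$ or $--$.

**Two fermions and two tensors.** Formula (10) gives $\mathcal H=2r_{34}[\![\,p_{13}p_{14}S_{12}\,\ell_{\bar r}/q^2]\!]$. Explicitly,

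$$\mathcal H_{\psi^+\psi^+ss}=r_{34}\oint\frac{d\boldsymbol\mu_3}{\mathbf s+1}\Big(\frac{\bar r_sN_s}{\mathbf s+2}+\frac{\bar r_tN_t}{\mathbf t+1}+\frac{\bar r_uN_u}{\mathbf u+1}\Big),\qquad N_I=y_{12}x_{34}\,\bar x_I-\bar x_{12}\bar y_{34}\,y_I,\tag{13}$$

$$\mathcal H_{\psi^+\psi^-ss}=r_{34}\big(y_{13}x_{24}\bar y_{23}\bar x_{14}-y_{14}x_{23}\bar y_{24}\bar x_{13}\big)\oint\frac{d\boldsymbol\mu_3}{\mathbf s+1}\Big(\frac{\bar r_t}{\mathbf t+1}-\frac{\bar r_u}{\mathbf u+1}\Big).\tag{14}$$

For $\psi^-\psi^-$, conjugate $N_I$ in (13) and reverse the overall sign.

**Four fermions.** Define $\gamma_s=S_{12}S_{34}$, $\gamma_t=S_{14}S_{23}$, $\gamma_u=S_{13}S_{42}$ and $\gamma=\sum_I\gamma_I$. Then

$$\mathbb E'\big[e^{\theta w_{12}+\theta'w_{34}}\big]=(1-\theta S_{12}-\theta'S_{34}+\theta\theta'\gamma)^{-2}.\tag{15}$$

It follows that $\mathbb E'[w_I]=6\gamma_I-2\gamma$, and

$$\mathcal H_{\psi\psi\psi\psi}=-2\sum_I\bar r_I\,\big[\!\big[\varpi_I(3\gamma_I-\gamma)/q^2\big]\!\big].\tag{16}$$

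Correlators of fermions with gravitons follow from (10) in the same way.

## Graviton correlators

The bosonic couplings (2) are those of the $K3$ theory restricted to five tensors. A four-point function involves at most four flavor directions, so the theorem also covers $K3$.

**Tensor-graviton correlator.** The combination $\sigma_p$ in (3) replaces $w\otimes\bar w$ by $(v\otimes\bar v+\bar v\otimes v)/\sqrt2$. Hence

$$\mathcal H_{ss\sigma\sigma}=-6\,\delta^{i_1i_2}\big[\!\big[\,bc\,(U_{34}\bar U_{34}-W_{34}W_{43})/q^2\big]\!\big].$$

The part of the round bracket that is odd under $x\leftrightarrow\bar x$ is $-a^2bc\,(x_s\bar x_t-x_t\bar x_s)(y_s\bar y_t-y_t\bar y_s)/q^2$. By (6), this reproduces the minus-sector amplitude $1/(\mathbf s+1)(\mathbf t+1)(\mathbf u+1)$ of [7] at all levels. At levels $(1,1,2,2)$ the plus sector is $-3/(\mathbf s+1)$, again as in [7].

**Four gravitons.** The choice $w_i=\bar w_i=\theta_iv_i+\bar\theta_i\bar v_i$ collects $V^+$, $\sigma$ and $V^-$ into one triplet. From (15),

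$$\mathcal H=12\sum_I\big[\!\big[\varpi_I\,(10\gamma_I^2-8\gamma_I\gamma+\gamma^2)/q^2\big]\!\big].\tag{17}$$

Using $\sum_I\varpi_I=bc-a^2$, the sum of the numerators is ten times

$$\sum_I\varpi_I\gamma_I^2-\gamma\Big[\gamma_s\big(\tfrac7{10}bc+\tfrac1{10}a^2\big)+\text{crossing}\Big].$$

This has the form of the ansatz in [8, eqs. (30)–(31)], with $S_{ij}$ in the role of their balanced bracket. The constants $7/10$ and $1/10$, which they fixed with the OPE, here come from Wick's theorem.

## Properties of the Amplitudes

For constant doublets $\xi,\chi$, the operators

$$D^+=[\chi\mu]\,\xi\cdot\partial_\lambda,\qquad D^-=[\xi\lambda]\,\chi\cdot\partial_\mu$$

map functions of weight $j+1$ and spin $j$ to functions of the same type with $j\to j\pm\frac12$. Given a flavor doublet $r$, we define an odd operator on the left labels of $\mathcal H$, at fixed twist, by

$$Q\,O_n^\epsilon=\epsilon D^\epsilon O_n^{r},\qquad Q\,O_n^{r'}=\frac{[r'r]}{n}\big(D^-O_n^++D^+O_n^-\big).\tag{18}$$

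There is a similar $\bar Q$ for right-movers. These operators relate different half-BPS multiplets, so they are not symmetries of the CFT. Nevertheless, they annihilate both the exchange contributions built from (2) and the function $\Psi$. This reduces the proof of (10) to the tensor correlator.

**Six-dimensional superconformal symmetry.** The operators $Q$ and $\bar Q$ are part of a set of 32 supercharges that annihilate $\Psi$ (sect. III). They generate $\mathfrak{osp}(8|4)$, the complexified 6D $(2,0)$ superconformal algebra. Under it the sixteen KK towers form a single free tensor multiplet. Its five scalars, four fermions and self-dual three-form are the tensor, gravitino and graviton towers. The bosonic subalgebra consists of the hidden conformal algebra of [4,5,8] and the $SO(5)$ flavor symmetry.

This structure matches flat space. There the $(2,2)$ amplitude, with the $(2,0)$ supersymmetry factor removed, is a second such factor divided by $stu$ [13].

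## Summary and Outlook

We have determined the tree-level four-point Mellin amplitudes of all dynamical half-BPS operators in AdS$_3\times$S$^3\times T^4$, and proved the result at all KK levels. The inputs are the couplings (2) and the conditions (i)–(iii), which we have not rederived from the supergravity action. We have not computed the rational terms in (4).

Equation (7) gives the logarithmic terms of all correlators. These are the data needed to unmix the double-particle spectrum, fermions included, and to extend the one-loop analysis of [14] to $T^4$. It would also be interesting to know whether (18) survives at higher points.

---

# Supplemental Materials

## I. Normalizations and single-particle exchange

The couplings (2) are eqs. (5)–(6) of [10], after rescaling each operator by $\sqrt n$ and by $1/\sqrt n$ for each doublet label. We have made the statistics of the doublets explicit.

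The signs in $\eta$ are those required by the R-symmetry Ward identity. A third operator of twist one gives $k=2h\eta$ for the label $+$ and $k=n\eta$ for the label $-$. The current $O_1^{+-}$ therefore couples to $2h$ times the two-point function. With (3), the data reproduce $C^{\sigma\sigma\sigma}$ and $C^{\sigma\sigma V}$ of [7], including the imaginary unit in the latter.

Let $\mathcal G_h$ be the chiral half-BPS superblock. Let $B_j$ be the $SL(2)\times SU(2)$ block of weight $j+1$ and spin $j$, with the external weights of $\mathcal H$. Both include their prefactors. When $(x_i,y_i)\to(0,0)$ for $i=1,2$ and $(x_i,y_i)\to(1,1)$ for $i=3,4$, they behave as

$$\mathcal G_h\to g_{12}^{h_1+h_2-h}g_{34}^{h_3+h_4-h},\qquad B_j\to g_{12}^{j_1+j_2-j}g_{34}^{j_3+j_4-j}/x_s.$$

Set $j_{\min}=\max(|j_1-j_2|,|j_3-j_4|)$ and $j_{\max}=\min(j_1+j_2,j_3+j_4)$. The two expressions for $\mathcal G_h$ in the supplement of [7] state that $\mathcal G_h$ starts at order $x^h$, that $\mathcal G_{j_{\min}}$ is a monomial in the $g_{ij}$, and that

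$$\mathcal G_{j+1}-\mathcal G_j=\mathcal I\,B_j.\tag{S1}$$

We also use these relations for $j>j_{\max}$. There $B_j$ has negative powers of $y_{12}$ or $y_{34}$, but contains no single-particle terms.

Since (1) factorizes, the exchange contribution in condition (ii) is

$$\mathcal H^{\rm ex}=\sum_{n=n_{\min}}^{n_{\max}}\frac1n\,\frac{\mathcal Y_n}{\mathcal I}\,\frac{\bar{\mathcal Y}_n}{\bar{\mathcal I}},\qquad \mathcal Y_n=\sum_{\alpha,\alpha'}k_{12\alpha}\,(\eta^{-1})^{\alpha\alpha'}\,k_{\alpha'34}\;\mathcal G_{h(\alpha,n)}.\tag{S2}$$

Here $n_{\min}=\max(|n_1-n_2|,|n_3-n_4|)+1$ and $n_{\max}=\min(n_1+n_2,n_3+n_4)-1$, and $n$ increases in steps of two.

To justify this range, compare the triangle inequalities for $n$ and for $h$. Up to relabeling of the points, there are three cases.

- Above $n_{\max}$, a single-particle term requires the labels $(+,+,-)$ and $n=n_1+n_2+1$. There $k=0$.
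- Below $n_{\min}$, the right block is the rational one, except for $(-,+,+)$ at $n=n_1-n_2-1$. There $\bar k=0$.
- Inside the range, the inequalities for $h$ fail only for $(+,-,-)$ at $n=n_1-n_2+1$ and for $(-,-,+)$ at $n=n_1+n_2-1$. In both cases $k=0$.

Couplings that are extremal in both chiralities are affected by multi-particle mixing. They give only rational terms or terms that are not single-particle, so they play no role.

When a sign is exchanged, $\mathcal Y_n=A_+\mathcal G_{(n+1)/2}+A_-\mathcal G_{(n-1)/2}$, with $A_\epsilon=\epsilon\,k_{12\epsilon}k_{\epsilon34}$ and $A_++A_-=n\kappa$. When a doublet is exchanged, $\mathcal Y_n=n\kappa\,\mathcal G_{n/2}$. The constant $\kappa$ does not depend on $n$:

$$\kappa=1+\tfrac12\textstyle\sum_i\epsilon_in_i\ \ \text{(four signs)},\qquad \kappa=r_{kl}\ \ \text{(two doublets)},\qquad \kappa=0\ \ \text{(four doublets)}.$$

Write $n=2j'+1$. By (S1),

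$$\frac{\mathcal Y_n}{n\mathcal I}\simeq-\kappa\sum_{j>j'}B_j-\frac{A_-}{n}B_{j'},\qquad\qquad \frac{\mathcal Y_n}{n\mathcal I}\simeq\kappa\sum_{j<j'}B_j+\frac{A_+}{n}B_{j'}.\tag{S3}$$

The first form holds for the single-particle terms, and the second modulo rational functions. In both, only the values $j_{\min},j_{\min}+1,\dots,j_{\max}$ are kept.

## II. Uniqueness

Let $F$ be one R-symmetry component of the difference of two solutions. Remove the usual $s$-channel prefactor. Let $h_<\le h_>$ be the two thresholds $j_1+j_2+2$ and $j_3+j_4+2$, so that $h_<+h_>+\bar h_<+\bar h_>=\Delta$.

By (ii), $R=O(x^{h_>})$ and $R_2=O(x^{h_<})$, and likewise in $\bar x$. The coefficient of $\log(1-x)(1-\bar x)$ near $x=\bar x=1$ is

$$L=R\log(\bar x/x)+R_2.$$

It is regular at $x=\bar x$, because it is the monodromy of $F$ along the diagonal.

Suppose that $R$ has a pole of order $M\ge1$ at $x=\bar x$. Expand $R$ and $R_2$ around the origin in homogeneous components $\bar x^d\varphi(\rho)$ and $\bar x^d\varphi_2(\rho)$, with $\rho=x/\bar x$. Choose a degree $d$ for which $\varphi$ has a pole of order $M$ at $\rho=1$. Then

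$$\wp(\sigma)=\mathop{\rm Res}_{\rho=1}\rho^{-\sigma-1}\varphi(\rho)$$

is a polynomial of degree $M-1$.

For $\sigma\in h_>+\mathbb Z$ with $d-\bar h_><\sigma<h_>$, the integrand is rational and has no residue at $0$ or $\infty$. Hence $\wp(\sigma)=0$. Regularity of $L$ gives $\mathop{\rm Res}_{\rho=1}\rho^{-\sigma-1}\varphi_2=-\wp'(\sigma)$, so the same argument shows that the zeros with $d-\bar h_<<\sigma<h_<$ are double. Counting zeros,

$$M-1\ge\Delta-2d-2.$$

The leading coefficient $(x-\bar x)^MR\big|_{x=\bar x}$ therefore vanishes at the origin to order at least $(\Delta+M-1)/2$.

Now restore the prefactor. By (ii), the coefficient of $P$ has no poles at coincident points. It therefore equals $\mathcal P/(x_s\bar x_t-x_t\bar x_s)^M$, where $\mathcal P$ is a polynomial of degree $4M-\Delta$ in the brackets.

At $\bar\lambda_i=\lambda_i$ the polynomial $\mathcal P$ is nonzero. By the last estimate it is divisible by $x_{12}^mx_{34}^{m'}$ with $m+m'\ge M-1$. The same holds in the other two channels, so

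$$4M-\Delta\ge3(M-1),\qquad\text{that is,}\qquad M\ge\Delta-3.$$

This contradicts (iii). Thus the coefficient of $P$ has no poles at all, and it vanishes because its homogeneity is negative.

The coefficients of the logarithms are now regular at $x=\bar x$. By (ii), that of $\log x_s\bar x_s$ has no pole in $x_{12}$ or $x_{34}$. It has a pole in at most one of $x_{14},x_{23}$, and in at most one of $x_{13},x_{24}$. In each case some $\lambda_i$ appears in no denominator, so negative homogeneity again forces it to vanish. The other channels are identical. Hence $F$ is rational. $\square$

## III. Hidden supersymmetry

On a correlator, $Q$ acts as the sum of (18) over the points, with a minus sign for each doublet that it passes.

### Identity 1: $Q\Psi=0$

The matrix $p$ has ${\rm Pf}\,p=0$ and $p^2=0$. Hence $p_{ij}=[e_ie_j]$ for doublets with $\sum_ie_i\otimes e_i=0$.

Introduce little-group doublets $\Lambda_{i1},\Lambda_{i2}$ through $\Lambda_{iA}=e_i\cdot\zeta_A$, and set $v_i=\mu_i^A\Lambda_{iA}$. Consider the formal Gaussian integral over $\zeta$ with weight $\exp\sum_ix_i[\Lambda_{i1}\Lambda_{i2}]$. Its quadratic form is $\mathcal M=\sum_ix_i\,e_i\otimes e_i$, and

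$$\det\mathcal M=\sum_{i<j}x_ix_jp_{ij}^2=-\ell_x,\qquad -y_{ij}\,e_i\mathcal M^{-1}e_j=G_{ij}.$$

The integral thus equals $\ell_x^{-2}\,\mathbb E$. The $\Lambda$ and $\bar\Lambda$ are 6D spinor-helicity variables [15]. The integral over $\tau$ in (7) is similar in spirit to the rotation formula for the dilatation operator in [16].

We first establish crossing. Write the three cases of (9) as

$$p_{14}p_{23}r_s-p_{12}p_{34}r_t,\qquad -p_{ik}p_{il}w_{ij}r_{kl},\qquad p_{12}^2w_t-p_{14}^2w_s.$$

These are graded symmetric under simultaneous permutations of the labels and the $e_i$. Reversing one $e_i$ changes the sign of $K$, through $p$ for a doublet and through $w$ for a sign. It leaves $K\bar K$ unchanged, and it restores our conventions for $p$ after an odd permutation. So $\Psi$ is rational in $a,b,c$ and is crossing symmetric.

By $SL(2)$ covariance we may take $\xi=(1,0)$. Let $Z=\chi^A\Lambda_A$, and let $\phi$ be the factor $(\mathrm i[v\bar v])^{n-1}e^{x[\Lambda_1\Lambda_2]}$ at one point. Then $D^+\phi=[Zv]\phi$ and $D^-\phi=Z\cdot\partial_v\phi$. The Schouten identity and homogeneity in $v$ give

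$$\epsilon D^\epsilon\phi=[Zw^\epsilon]\phi,\qquad D^-[tw^+]\phi+D^+[tw^-]\phi=n\,[tZ]\,\phi.\tag{S4}$$

So $Q$ acts only on $K$. It replaces a sign by the doublet $r$, with a factor $[Z_iw_i]$. It replaces a doublet by a sign with $w_i=Z_i$, with a factor $[r_ir]$.

Under the integral, $\sum_ie_iZ_i=0$. By linearity we may therefore take $Z_i=z_it$ with $z_i=[e_ie_0]$, for arbitrary doublets $t$ and $e_0$. By crossing there are two cases to check.

For one sign followed by three doublets, set $r_1=r$. The variation is proportional to

$$-z_1\ell_r+p_{13}p_{14}z_2\,r_s+p_{12}p_{14}z_3\,r_u+p_{12}p_{13}z_4\,r_t.$$

After eliminating $r_u$, the coefficients of $r_s$ and $r_t$ vanish by the Schouten identity.

For three signs followed by one doublet, set $w_4=t$. The variation is proportional to

$$p_{12}p_{42}z_1\,w_t-p_{12}p_{14}z_2\,w_u+p_{13}p_{14}z_3\,w_s+z_4\ell_w.$$

After eliminating $w_u$, the coefficient of $w_t$ vanishes by the Schouten identity. That of $w_s$ is $p_{14}\sum_jp_{1j}z_j=0$. $\square$

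This argument used only $\sum_ie_iZ_i=0$. That relation also holds for $\bar\Lambda$, and it holds for $\partial_\Lambda$ and $\partial_{\bar\Lambda}$ up to a total derivative. Each of these eight doublets can be combined with either $K$ or $\bar K$ and either flavor polarization, which gives 32 supercharges.

The two replacements above form a Clifford algebra. The supercharges are thus the little-group singlets built from one bosonic and one fermionic oscillator. This is the oscillator realization of $\mathfrak{osp}(8|4)$, whose singlet states form the free $(2,0)$ tensor multiplet [17]. Those singlets pair left and right states of equal little-group spin $(n-1)/2$, and they are the states appearing in (10).

### Identity 2: $Q(\mathcal Y_n/\mathcal I)=0$

Consider auxiliary two- and three-point functions $\eta'\,t_j$ and $k'\,T$, with

$$t_j=\frac{g_{12}^{2j}}{x_{12}^2},\qquad T=\frac{\prod_{\rm cyclic}g_{12}^{j_1+j_2-j_3}}{x_{12}x_{23}x_{31}},$$

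$$\eta'(\epsilon,\epsilon)=1+\epsilon n,\qquad k'(\epsilon_1,\epsilon_2,\epsilon_3)=1+\tfrac12\textstyle\sum_i\epsilon_in_i,\qquad \eta'(r_1,r_2)=k'(r_1,r_2,\epsilon)=r_{12}.$$

We claim that $Q$ annihilates both. For two points this is the identity

$$(n+\epsilon)\,D_1^{-\epsilon}t_{j+\epsilon/2}=n\,D_2^\epsilon t_j,\qquad n=2j+1.$$

For three points, rescale the doublets so that $x_{12}=x_{23}=x_{31}=1$, and likewise for $y$. Set $\xi_i=[\xi\lambda_i]$, $\chi_i=[\chi\mu_i]$ and $N_1=j_2+j_3-j_1+\frac12$, cyclically. Then

$$D_1^+T_{j_1-1/2}=-\chi_1(N_3\xi_2-N_2\xi_3),\qquad D_1^-T_{j_1+1/2}=\xi_1(N_3\chi_2-N_2\chi_3).$$

Since $\sum_i\xi_i=\sum_i\chi_i=0$, these take the form

$$D_i^\epsilon T=(j_i+\tfrac12)\,\nu-\epsilon\,\Theta_i,\qquad \nu=\xi_1\chi_2-\xi_2\chi_1,\qquad \textstyle\sum_i\Theta_i=0.$$

For three doublets, each point contributes $\nu$ times a flavor structure, and the sum vanishes by the Schouten identity. For one doublet and two signs, let $m=\epsilon_2n_2+\epsilon_3n_3+2$. Up to a common flavor factor, point 1 contributes $m\nu/2+\Theta_1$, and points 2 and 3 contribute $-m\nu/2+\Theta_2+\Theta_3$. The sum vanishes, which proves the claim.

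Gluing two such three-point functions through a multiplet of twist $m$ gives the $Q$-invariant

$$\mathfrak B_m=\sum_{\alpha,\alpha'}k'_{12\alpha}\,(\eta'^{-1})^{\alpha\alpha'}\,k'_{\alpha'34}\,B_{j(\alpha,m)}.$$

The gluing requires polynomial dependence on the exchanged polarization, that is, $j\ge j_{\min}$. For $m>n_{\min}$ this fails only for $(+,-,-)$ at $m=n_1-n_2+2$ and its relabelings, where $k'=0$.

The couplings $k'$ at twist $m$ equal the couplings $k$ at twist $m+\epsilon$, where $\epsilon$ is the exchanged sign. Using (S1) and the fact that $\kappa$ does not depend on $n$, we obtain

$$\frac{\mathcal Y_{n+2}}{n+2}-\frac{\mathcal Y_n}{n}=\mathcal I\,\mathfrak B_{n+1}.$$

The same equation holds for doublet exchange, where it is just (S1). Since $\mathcal Y_n\to0$ order by order in $x$,

$$\mathcal Y_n/\mathcal I=-n\,(\mathfrak B_{n+1}+\mathfrak B_{n+3}+\dots),$$

and the right side is annihilated by $Q$. $\square$

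For an external twist $n_i=1$, this identity formally includes the label $-$, with $h_i=0$. The corresponding $\mathcal Y_n$ is a multiple of the rational block $\mathcal G_{j_{\min}}$. It therefore drops out of the coefficient of $\log(1-x)$, which is all that we use below.

### Identity 3: the doublets determine the other components

*Let $F$ be a family of chiral four-point functions, invariant under $Q$, $SL(2)\times SU(2)$ and flavor $SU(2)$, and regular at $x_{12}=0$ and $x_{34}=0$. If its four-doublet component vanishes, then $F=0$.*

Write the component with signs at points 1 and $k$ as $r_{lm}F_{1k}^{\epsilon_1\epsilon_k}$, and set

$$\mathcal U_k=\big(D_k^-F_{1k}^{\epsilon_1+}+D_k^+F_{1k}^{\epsilon_1-}\big)/n_k.$$

The Ward identity for one sign and three doublets reads

$$[r_2r]\,r_{34}\,\mathcal U_2-[r_3r]\,r_{24}\,\mathcal U_3+[r_4r]\,r_{23}\,\mathcal U_4=0.$$

The only relation among these flavor structures is the Schouten identity, so $\mathcal U_2=\mathcal U_3=\mathcal U_4\equiv\mathcal U$.

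Regard $(\xi,\chi)$ as a fifth point, labeled 0. For a set of points, let $\Omega$ be the difference of the $SL(2)$ and $SU(2)$ Casimirs, with eigenvalue $(h-j-1)(h+j)$. It vanishes on each single point, so it is a sum over pairs.

Because $D_k^\pm$ are intertwiners, $\Omega_{0k}\,\mathcal U_k=0$. Invariance gives $\sum_k\Omega_{0k}\,\mathcal U=0$. Therefore

$$(\Omega_{012}-\Omega_{12})\,\mathcal U=(\Omega_{01}+\Omega_{02})\,\mathcal U=0.$$

Regularity at $x_{12}=0$ allows only $h\ge j+2$ in the $(12)$ channel, so both factors of the eigenvalue are nonzero. Adding point 0 shifts $h$ and $j$ by $\pm\frac12$, which changes exactly one factor by $\pm1$. The operator above is thus invertible, and $\mathcal U=0$.

Setting $\xi=\lambda_k$ removes $D_k^-$ and gives $F_{1k}^{\epsilon_1-}=0$. Setting $\chi=\mu_k$ then gives $F_{1k}^{\epsilon_1+}=0$. The other pairs of points are treated in the same way. Finally, the Ward identity for three signs and one doublet reduces to $D_4^-F^++D_4^+F^-=0$, so the four-sign components vanish too. $\square$

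## IV. Matching the OPE

Formula (10) satisfies (i), since at fixed twists it is a finite sum of derivatives of the box function.

The function $\Psi$ has poles of orders $2+\sum_ij_i$ in $\ell_x$ and $2+\sum_i\bar j_i$ in $\ell_{\bar x}$. By (7), $R$ is its residue at $\ell_x=0$. The pole of $R$ therefore has order at most $3+\sum_i(j_i+\bar j_i)=\Delta-5$, which is (iii).

The integrand of (7) is regular at $x_s=0$ and at $\bar x_s=0$. This gives the statement about logarithms in (ii). It also shows that the single-particle terms of (10) are rational in $\bar x$, apart from a rational multiple of $\log(1-\bar x)$.

Let $\mathcal E$ be the coefficient of $\log(1-\bar x)$ in the single-particle terms of $-[\![\Psi]\!]-\mathcal H^{\rm ex}$. By crossing and left-right symmetry, it remains to prove that $\mathcal E=0$.

**Tensors.** In (12), only the pole at $\mathbf s=-1$ gives single-particle terms in the $s$-channel. The other poles give power series in $\mathbf z_s$, possibly multiplied by $\log\mathbf z_{12}^2+\log\mathbf z_{34}^2$. Their expansions in $y$ never have poles in both $x_{12}$ and $x_{34}$.

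The pole at $\mathbf s=-1$ contributes $r_s\bar r_s\Pi$, where

$$\Pi=\frac{\log(\mathbf z_t/\mathbf z_u)}{\mathbf z_s(\mathbf z_t-\mathbf z_u)}=\frac1{\mathbf z_s}\int_0^1\!\!\int_0^1\frac{d\tau\,d\tau'}{\mathcal Z^2},\qquad \mathcal Z=X\cdot X'-Y\cdot Y'.$$

This is the geodesic form of a conformal block [18]. Here $X_i=\lambda_i\otimes\bar\lambda_i$ and $X_i\cdot X_j=x_{ij}\bar x_{ij}$. We set $X=(1-\tau)X_1+\tau X_2$ and $X'=(1-\tau')X_3+\tau'X_4$, and define $Y,Y'$ in the same way from the $\mu_i$.

On functions of the matrix $X$, the left and right Casimirs both equal $\frac E2(\frac E2+1)-\det X\det\partial_X$, where $E$ is the degree in $X$. The same holds for $Y$. Since the two degrees sum to $-2$,

$$\Omega_{12}\Pi=-6\,\frac{x_s\bar x_s-y_s\bar y_s}{\mathbf z_s}\int_0^1\!\!\int_0^1d\tau\,d\tau'\,\frac{\tau(1-\tau)\tau'(1-\tau')}{\mathcal Z^4}.$$

The numerator in front equals $\mathbf z_{12}^2\,x_{34}\bar x_{34}+y_{12}\bar y_{12}\,\mathbf z_{34}^2$, so the right side has no single-particle terms.

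All blocks in $\Pi$ have $h-j\ge1$ and $\bar h-\bar j\ge1$, because $\Pi$ has only a simple pole in $\mathbf z_{12}^2$. The single-particle blocks must then have $h=j+1$. Equality of the left and right Casimirs restricts them to $B_j\bar B_j$.

To find their coefficients, rescale $Y_i\to\rho_iY_i$ and take the limit used in sect. I to normalize $B_j$. The integrand becomes $\sum_j(2j+1)(\rho\rho')^{2j}$, with $\rho=(1-\tau)\rho_1+\tau\rho_2$ and similarly for $\rho'$. Each of the two integrals gives the sum of all monomials of degree $2j$, divided by $2j+1$. The coefficient of $B_j\bar B_j$ is therefore $1/(2j+1)$.

This agrees with (S2), since four doublets give $\mathcal Y_n=r_s\,\mathcal I\,B_{(n-1)/2}$. Hence $\mathcal E=0$ when all eight labels are doublets.

**Four left doublets.** By Identities 1 and 2, $\bar Q\mathcal E=0$. Moreover, $\mathcal E$ is regular at $\bar x_{23}=0$ and $\bar x_{14}=0$. For (10) this follows from the $t$-channel version of (7). For (S2) it follows from the second form in (S3), since the logarithm of a block $\bar B_j$ has no pole in either bracket.

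We can thus apply Identity 3 to the right-movers in the $t$-channel. It gives $\mathcal E=0$ whenever the four left labels are doublets.

**Four right doublets.** Consider the replacement

$$O_n^{\epsilon,\bar r}\to O_{n+\epsilon}^{\bar r,-\epsilon},\qquad O_n^{r,\bar r}\to O_n^{\bar r,r}.$$

It preserves the weights, and maps a correlator with four right doublets to one with four left doublets. Let $m$ be the number of signs.

On the exponential, $w^+=v$ and $w^-=-\mathrm i\bar v$, while $\bar w^-=\mathrm iv$ and $\bar w^+=\bar v$. The replacement therefore multiplies (10) by $\mathrm i^m$.

For $\mathcal H^{\rm ex}$, use the first form in (S3) for left-movers and the second for right-movers. Up to a common flavor factor, the coefficient of $B_j\bar B_{\bar j}$ is as follows, with $n=2j+1$.

| | $j>\bar j$ | $j=\bar j$ | $j<\bar j$ |
|---|---|---|---|
| before the replacement | $-\kappa$ | $-A_-/n$ | $0$ |
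| after the replacement | $\bar\kappa$ | $\bar A_+/n$ | $0$ |

The replacement sends $\epsilon_in_i\to-\epsilon_in_i-1$. From (2) we then find $\bar\kappa=-\mathrm i^m\kappa$ and $\bar A_+=-\mathrm i^mA_-$. So $\mathcal H^{\rm ex}$ is also multiplied by $\mathrm i^m$. By the previous step, $\mathcal E=0$ whenever the four right labels are doublets.

**All labels.** A second application of Identity 3 to the right-movers, now at arbitrary left labels, gives $\mathcal E=0$. Thus (10) satisfies (i)–(iii), and by sect. II it is the only solution. $\square$
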